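\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\bP{\mathbb P}
\def\P{\mathbb P^n}
\def\M{\mathfrak M}
\def\X{\mathfrak X}
\def\L{\mathfrak L}
\def\I{\mathfrak i}
\def\B{\mathcal B}
\def\O{\mathcal O}
\def\cS{\mathcal S}
\def\T{\mathcal T}
\def\U{\mathcal U}
\def\V{\mathcal V}
\def\W{\mathcal W}
\def\ov{\overline}
\def\wh{\widehat}
\def\uJ{\underline J}
\def\bpar{\bar\partial}
\def\lra{\longrightarrow}
\def\Si{\Sigma}
\def\na{\nabla}
\def\Fr{\textnormal{Fr}}
\def\PD{\textnormal{PD}}

\begin{document}

\title{Euler Classes of Natural Cones over\\ Moduli Spaces of Genus-One Maps, without Gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}
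\maketitle

\begin{abstract}
\noindent
Zinger showed that the cone of holomorphic sections of $\O(a)$ over the main component of the moduli space of genus-one $J$-holomorphic maps to $\P$ has an Euler class when $J$ is near the standard complex structure, and that the resulting numbers do not depend on~$J$. We give a short proof that uses no gluing. A frame of the cone is itself a pseudoholomorphic map, so Gromov compactness extends the generic part of the cone to a bundle over a blowup. One inequality on flat tori implies that the boundary of this blowup has codimension two. The allowed neighborhood of the standard structure is independent of the degree. One clause of the original statement needs a correction: an example shows that the cohomological form of the Euler class lives on the blowup, and not in general on the main component.
\end{abstract}

\tableofcontents

\section{Introduction}

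\subsection{Motivation}

A hypersurface of degree $a$ in $\P$ is the zero set of a section of $\L=\O(a)$. A degree-$d$ stable map $u\colon\Si\to\P$ lies in the hypersurface when the pullback of this section vanishes in $H^0(\Si;u^*\L)$. In genus zero these vector spaces form a bundle over the moduli space, and its Euler class computes the Gromov-Witten invariants of the hypersurface. In genus one they form only a cone~$\V$, because their dimension jumps from $da$ to $da+1$ when $u$ contracts the genus-one subcurve.

Zinger \cite{Z2} showed that $\V$ nevertheless has an Euler class over the main component of the moduli space. He also allowed the standard complex structure $J_0$ to be replaced by a nearby almost complex structure~$J$. This result is an input to the genus-one hyperplane theorem of~\cite{LZ}. Its proof starts from the multi-step obstructed gluing construction of \cite{Z1}, extends that construction to sections of~$\L$, and then builds a multisection of $\V$ one stratum at a time.

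For $J=J_0$ there are now easier routes. Vakil and Zinger \cite{VZ} desingularized the main component together with the cone, and Hu and Li \cite{HL1} did so algebraically. If only the Euler class is wanted, it suffices to blow up the sheaf of sections \cite{HL2,CMMP}. These constructions do not apply to non-integrable~$J$, and for such $J$ we know of no proof other than the original one. The recent work of Xu \cite{Xu} treats a different question, the definition of reduced invariants in all genera, by means of Kuranishi atlases.

This paper treats all $J$ near $J_0$ at once. The analytic inputs are Gromov compactness, Fredholm theory on smooth surfaces, and the Calder\'on-Zygmund and Sobolev inequalities. The construction uses no result of \cite{Z1} or~\cite{Z2}.

\subsection{General Approach}

Over maps with smooth domains, $\V$ is a bundle of rank $r=da$. We compactify this locus by recording, along with each limit map~$u$, the limit $\Lambda\subset H^0(\Si;u^*\L)$ of the fibers. The resulting space $\wh\M$ carries a tautological bundle of rank~$r$. In the algebraic setting this is the Rossi, or Nash, blowup used in~\cite{CMMP}. If the boundary of $\wh\M$ has codimension two, then $\wh\M$ has a fundamental class in \v Cech homology, however its strata fit together. We take this principle from Ionel and Parker~\cite{IP}.

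The main observation is that a map $u$ together with sections $\xi_1,\ldots,\xi_r$ is a single pseudoholomorphic map
$$f=(u,\xi_1,\ldots,\xi_r)$$
into the total space of $\L^{\oplus r}$. This is a variant of Gromov's graph construction. It makes the compactness of $\wh\M$ a case of Gromov compactness. It also identifies the boundary. Suppose a limit $f$ of smooth tori contracts its genus-one subcurve. Then the derivatives of $f$ at the nodes where the nonconstant branches are attached satisfy a linear relation~$w$. The horizontal part of this relation is a constraint on the pair $(u,w)$. The vertical part says that $w$ determines~$\Lambda$. A dimension count of the pairs $(u,w)$ then finishes the proof.

The existence of $w$ is the central case of Zinger's sharp compactness theorem \cite[Theorem~1.2]{Z1}. For integrable targets it is the residue theorem. Forerunners include \cite{Io,Pa}, and related results in higher genus are in \cite{DW,ES}. The description of $\Lambda$ in terms of $w$ corresponds to \cite[Lemma~3.4]{Z2}. We prove the existence of $w$ directly, from an $L^{4/3}$ inequality that holds uniformly on all flat tori. We have not found this argument in the literature. The transversality needed for the dimension count comes from the classical Bochner vanishing argument.

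\subsection{Main Result}

Fix positive integers $n,d,a$ and an integer $k\ge0$, and put
$$N=d(n+1)+k,\qquad r=da.$$
Let $\omega$ be the Fubini-Study form. For a smooth $\omega$-tame almost complex structure $J$ on~$\P$, let $\ov\M(J)$ be the space of stable $J$-holomorphic maps of genus one and degree $d$ with $k$ marked points. Let $\M^0(J)$ be the subspace of maps with smooth domains. Its closure $\ov\M^0(J)$ is the main component. All these spaces lie in the space $\X$ of smooth stable maps of the same genus and degree.

The standard Hermitian connection $\na$ in $\L$ induces a holomorphic structure in $u^*\L$ for every smooth map $u\colon\Si\to\P$. The fiber of the cone $\V$ over $[u]$ is
$$\V_u=H^0(\Si;u^*\L),$$
taken modulo the automorphisms of~$u$. We use rational \v Cech cohomology and the dual homology theory.

\begin{thm}\label{main_thm}
For each $n$ there is $\delta_n>0$ such that the following hold for all $d,a,k$ and all $J$ with $\|J-J_0\|_{C^1}<\delta_n$.
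\begin{enumerate}
\item[(1)] The space $\M^0(J)$ is an oriented orbifold of dimension $2N$. Its fundamental class extends uniquely to a class $[\ov\M^0(J)]\in H_{2N}(\ov\M^0(J);\Q)$.

\item[(2)] The cone $\V$ canonically determines a compact space $\wh\M(J)$ with a fundamental class, a map $p\colon\wh\M(J)\to\ov\M^0(J)$, and a rank-$r$ orbibundle $\wh\V\subset p^*\V$. Over $\M^0(J)$, the map $p$ is a homeomorphism and $\wh\V=\V$. Thus $\V$ determines a cohomology class and a homology class,
\begin{align*}
e(\V)&\equiv e(\wh\V)\in H^{2r}\big(\wh\M(J);\Q\big),\\
\PD(e(\V))&\equiv p_*\big(e(\wh\V)\cap[\wh\M(J)]\big)\in H_{2(N-r)}\big(\ov\M^0(J);\Q\big).
\end{align*}

\item[(3)] Let $\varphi$ be a continuous multisection of $\V$ over $\ov\M^0(J)$ which is smooth and transverse to zero over $\M^0(J)$. If $\varphi^{-1}(0)-\M^0(J)$ has dimension at most $2(N-r)-2$, then $\varphi^{-1}(0)$ represents $\PD(e(\V))$.

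\item[(4)] For every oriented vector orbibundle $\W\to\X$, the number
$$\big\langle e(\W)\cdot e(\V),[\ov\M^0(J)]\big\rangle\equiv\big\langle e(\W),\PD(e(\V))\big\rangle$$
is the same for $J$ as for $J_0$.
\end{enumerate}
\end{thm}

By (3), our homology class is the one defined in \cite[Section~1.2]{Z2}. Theorem~\ref{main_thm} therefore gives \cite[Theorem~1.2]{Z2}, with a constant independent of $d$ and~$a$, except for one clause. That theorem places $e(\V)$ in $H^{2r}(\ov\M^0(J);\Q)$. Its value on a homology class is defined there by counting the zeros of $\varphi$ on a representative in general position. We do not prove this clause, because with this meaning it is false. The main component is singular, and a homology between two representatives cannot always be put in general position.

\begin{prp}\label{example_prp}
Let $J=J_0$ and $(n,d,a,k)=(7,3,1,0)$. No class $e\in H^{2r}(\ov\M^0(J);\Q)$ satisfies
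$$e\cap[\ov\M^0(J)]=\PD(e(\V)).$$
Moreover, the above count of zeros equals $1$ on a null-homologous cycle.
\end{prp}

Part (2) of the theorem is the corrected form of the clause. The class $e(\V)$ does descend to the locus over which $p$ is injective, and by Corollary~\ref{bd_crl} this locus contains every map with at most one relation $w$ up to scale. The homology class and the numbers in (4) are not affected by the correction.

{\it Remark 1:} In \cite{Z1,Z2} the main component is defined by a linear dependence condition. It contains our $\ov\M^0(J)$ by Proposition~\ref{res_prp}, so our homology classes push forward to it. Lemma~\ref{reg_lmm} says that $J$ is genus-one regular in the sense of~\cite{Z1}. For such~$J$, the two spaces coincide and locally have the topology of an algebraic orbivariety \cite[Corollary~1.5]{Z1}. Hence their \v Cech and singular groups agree. These facts, which \cite{Z2} also imports, serve here only to match conventions.

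{\it Remark 2:} If one asks only for a natural class on $\ov\M^0(J)$ that extends the Euler class of $\V|_{\M^0(J)}$, one can take $c_r$ of the index of the family of $\bpar$-operators in~$u^*\L$. By Proposition~\ref{example_prp}, it need not be dual to $\PD(e(\V))$.

Section~\ref{prelim_sec} establishes regularity and counts dimensions. Section~\ref{main_sec} deduces Theorem~\ref{main_thm} from Proposition~\ref{res_prp} and gives the example. Proposition~\ref{res_prp} is proved in Section~\ref{res_sec}.

\section{Preliminaries}\label{prelim_sec}

\subsection{Notation and Standard Facts}\label{notation_subs}

A nodal genus-one curve $\Si$ consists of a principal component $\Si_P$, which is a torus or a circle of spheres, and trees of spheres attached to it. We call a nonconstant stable pseudoholomorphic map $u$ from $\Si$ a {\it ghost map} if $u|_{\Si_P}$ is constant. In this case let $\Si_0\supset\Si_P$ be the largest connected subcurve on which $u$ is constant. It meets the rest of $\Si$ at nodes $x_1,\ldots,x_\ell$, which lie on spheres $\Si_1,\ldots,\Si_\ell$ where $u$ is nonconstant. We put
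$$F_u=\bigoplus_{i=1}^\ell T_{x_i}\Si_i,\qquad du(w)=\sum_{i=1}^\ell du(w_i)\quad\text{for } w\in F_u.$$
If the target is $\P$ and $\xi\in\V_u$, we also put
$$\na_w\xi=\sum_{i=1}^\ell\na_{w_i}\xi\in\L_{u(\Si_0)}.$$
Both expressions are complex linear in~$w$.

\begin{lmm}\label{sections_lmm}
Let $[u]\in\ov\M(J)$. If $u$ is not a ghost map, then $\dim\V_u=r$. If it is, then $\dim\V_u=r+1$, and $w\mapsto\na_w$ is an injective map from $F_u$ to $\textnormal{Hom}(\V_u,\L_{u(\Si_0)})$.
\end{lmm}

By tameness, $u^*\L$ has positive degree on the nonconstant components and is trivial on the others. The space of sections over $\Si_P$ has dimension equal to the degree on $\Si_P$ if this degree is positive, and dimension one otherwise. A section extends over the trees one sphere at a time, and a sphere on which $u^*\L$ has degree $e$ adds $e$ parameters. This gives the dimensions. In the ghost case, each $\Si_i$ carries a section with a simple zero at~$x_i$. Extend it over the spheres beyond~$\Si_i$, and by zero elsewhere. These $\ell$ sections give the injectivity.

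We use Gromov compactness in the following form \cite{IS,MS}. Consider stable maps of fixed genus, number of marked points, and area, with images in a fixed compact set, for a compact smooth family of almost complex structures tamed on that set by a symplectic form. They form a compact metrizable space. Along a convergent sequence, the images converge and so do the integrals of any smooth two-form. We topologize $\V$ by viewing $(u,\xi)$ as a stable map into the total space of~$\L$. The convergence used in \cite{Z2} includes uniform convergence of~$\xi$, so multisections that are continuous there are continuous here.

We also need some dimension theory \cite{HW}. A compact metric space which is a countable union of compact sets of dimension at most $j$ has dimension at most~$j$, and it has no homology or cohomology above degree~$j$. A compact subset of an orbifold that lies in the smooth image of a $j$-dimensional orbifold has dimension at most~$j$. For locally compact spaces, $H_*$ denotes Borel-Moore homology. If $A$ is closed in a compact metric space $Z$ and $\dim A\le j-2$, the exact sequence of the pair shows that restriction is an isomorphism
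\begin{equation}\label{thin_e}
H_j(Z;\Q)\cong H_j(Z-A;\Q).
\end{equation}

\subsection{Regularity}

Let $D_u$ be the linearization of $\bpar_J$ at~$u$.

\begin{lmm}\label{reg_lmm}
For each $n$ there is $\epsilon_n>0$ such that every $J$ with $\|J-J_0\|_{C^1}<\epsilon_n$ is tame, and the following hold for every nonconstant $J$-holomorphic map $u\colon\Si\to\P$ from a smooth sphere or torus.
\begin{enumerate}
\item[(a)] The operator $D_u$ is surjective.
\item[(b)] If $\Si$ is a sphere, an element $\zeta\in\ker D_u$ can take arbitrary values at two distinct points. It can also vanish at a given point and have an arbitrary derivative there along a given nonzero vector.
\end{enumerate}
\end{lmm}

Put $\epsilon=\|J-J_0\|_{C^1}$. The bundle map
\begin{equation}\label{Phi_e}
\Phi=\tfrac12(1-J_0J)
\end{equation}
satisfies $\Phi J=J_0\Phi$ and $\|\Phi-1\|_{C^1}\le C\epsilon$. In terms of the Levi-Civita connection of the Fubini-Study metric,
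$$2D_u\zeta=\na\zeta+J\na\zeta\circ j+(\na_\zeta J)\,du\circ j,\qquad |\na J|\le C\epsilon.$$
Hence $D\equiv\Phi D_u\Phi^{-1}$ is an operator in the Hermitian bundle $E=u^*(T\P,J_0)$ of the form
$$D=\bpar+A,\qquad |A|\le C\epsilon|du|.$$
Here $\bpar$ comes from the pullback connection, $A$ is real linear of order zero, and $C$ depends only on~$n$.

Let $B$ be the zero divisor if $\Si$ is a torus, and any effective divisor of degree two if $\Si$ is a sphere. In both cases $K_\Si(B)$ is trivial. Let $\sigma$ be the canonical section of $\O(B)$. The operator $D'=\sigma^{-1}D\sigma$ in $E(-B)$ equals $\bpar+A'$, where $A'$ is measurable and $|A'|=|A|$. It is Fredholm from $L^q_1$ to $L^q$, for a fixed $q>2$.

We claim that $D'$ is onto. An element $\eta$ annihilating its image is a section of $E^*\otimes K_\Si(B)\cong E^*$. By elliptic regularity, $\eta\in L^2_1$ and $|\bpar\eta|\le C\epsilon|du||\eta|$. Integration by parts shows that $\|\bpar\eta\|_2^2-\|\partial\eta\|_2^2$ is a positive multiple of $-\int\langle\I R\eta,\eta\rangle$, where $R$ is the curvature of~$E^*$. In a conformal coordinate $s+\I t$, we have $\partial_tu=J_0\partial_su+O(\epsilon|du|)$. Since $\P$ has positive bisectional curvature, there is $c=c(n)>0$ such that
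$$(c-C\epsilon)\int|du|^2|\eta|^2\le\int|\bpar\eta|^2\le C^2\epsilon^2\int|du|^2|\eta|^2.$$
The zeros of $du$ are isolated, so $\eta=0$ if $\epsilon$ is small. This proves the claim.

The image of $D$ is closed and contains the dense subspace $\sigma L^q$, which gives~(a). For~(b), take $B$ to be the sum of the two points, or twice the one point. Choose a smooth section $\zeta_0$ with the prescribed data such that $D\zeta_0=O(|\sigma|)$. This is possible because, in a local holomorphic frame, the equation $D\zeta_0=0$ leaves the Taylor coefficients of the powers $z^i$ free and determines the others recursively. Solve $D'\zeta'=\sigma^{-1}D\zeta_0$. Then $\zeta_0-\sigma\zeta'$ lies in $\ker D$ and is therefore smooth. It has the prescribed data because $\zeta'$ is continuous. This proves the lemma.

We choose $\delta_n\le\epsilon_n$ so small that, for $J$ as in Theorem~\ref{main_thm}, the path
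$$\uJ=(J_\tau)_{\tau\in[0,1]},\qquad J_\tau=\Phi_\tau^{-1}J_0\Phi_\tau,\qquad\Phi_\tau=1-\tau+\tau\Phi,$$
from $J_0$ to $J_1=J$ stays within $\epsilon_n$ of~$J_0$. A moduli space with argument $\uJ$ consists of the pairs formed by $\tau$ and a point of the corresponding space for~$J_\tau$.

\subsection{The Strata of the Moduli Space}

The type $\T$ of a stable map is its dual graph, labeled by genera, degrees, and marked points. The maps of type $\T$ form a locally closed subset $\U_\T(J)$ of $\ov\M(J)$, and there are finitely many types. For a type of ghost maps, let
$$\cS_\T(J)=\big\{[u,[w]]:\ [u]\in\U_\T(J),\ [w]\in\bP F_u,\ du(w)=0\big\}.$$
For any other type, let $\cS_\T(J)=\U_\T(J)$.

\begin{lmm}\label{dim_lmm}
The space $\M^0(J)$ is an oriented orbifold of dimension $2N$, and $\M^0(\uJ)$ is an oriented orbifold cobordism from $\M^0(J_0)$ to $\M^0(J)$, possibly noncompact. If $\T$ has a node, then $\U_\T(J)$ and $\cS_\T(J)$ are smooth orbifolds, and
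$$\dim\cS_\T(J)\le2N-2,\qquad\dim\cS_\T(\uJ)\le2N-1.$$
\end{lmm}

The first sentence follows from Lemma~\ref{reg_lmm}(a) by the implicit function theorem, with the usual orientation \cite[Chapter~3]{MS}. For the second we count half of the real dimension.

Suppose $\T$ has $\nu$ nodes. The normalization of the domain consists of $\nu$ spheres, and of one torus if $\Si_P$ is smooth. By Lemma~\ref{reg_lmm}(a), a sphere of degree $d'$ with $k'$ special points moves in an orbifold of dimension $(n+1)d'+n-3+k'$. For a torus the dimension is $(n+1)d'+k'$, plus $n$ if $d'=0$. The total is $N-\nu+n\nu$, plus $n$ if there is a contracted torus.

Each node imposes $n$ matching conditions. An element of $\ker D_u$ can be prescribed at one point of any sphere, and at two points of a nonconstant one. So the linearized conditions can be solved sphere by sphere, using a nonconstant sphere to close the circle if there is one. The only exception is a contracted circle of spheres, where the condition at one node follows from the others and can be dropped. Thus $\U_\T(J)$ is smooth, of dimension $N-\nu+n$ for ghost types and $N-\nu$ for the others.

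For a ghost type, the choice of $[w]$ adds $\ell-1$ dimensions. The $n$ equations $du(w)=0$ are transverse. Indeed, choose $i$ with $w_i\ne0$. By Lemma~\ref{reg_lmm}(b), we can vary $du(w_i)$ arbitrarily while fixing $u(x_i)$. This variation extends over the spheres beyond~$\Si_i$, and by zero elsewhere. Hence $\cS_\T(J)$ has dimension $N-\nu+\ell-1$, which is at most $N-1$ because $\ell\le\nu$. Transversality holds for every~$J_\tau$, so the parameter $\tau$ adds one real dimension.

\section{Proof of Theorem~\ref{main_thm}}\label{main_sec}

Subsections~\ref{frames_subs} and~\ref{bd_subs} are written for~$J$. They apply word for word to~$\uJ$.

\subsection{The Space of Frames}\label{frames_subs}

Let $\pi\colon Y\to\P$ be the total space of $\L^{\oplus r}$. The connection splits $TY$ as $\pi^*T\P\oplus\pi^*\L^{\oplus r}$, and we give $Y$ the almost complex structure $\tilde J=J\oplus\I$. For a map $f=(u,\xi_1,\ldots,\xi_r)$ into~$Y$,
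\begin{equation}\label{df_e}
df=(du,\na\xi_1,\ldots,\na\xi_r).
\end{equation}
So $f$ is $\tilde J$-holomorphic exactly when $u$ is $J$-holomorphic and all $\xi_j$ lie in~$\V_u$. In that case $f$ and $u$ are constant on the same components. In particular, $f$ is stable if and only if $u$ is.

Let $\alpha$ be the one-form $\frac12\sum_j\textnormal{Re}\langle\I\xi_j,\na\xi_j\rangle$ on~$Y$. Then $d\alpha$ is the standard symplectic form in the vertical directions, plus a horizontal curvature term of size $O(|\xi|^2)$. On any given compact subset of~$Y$, the form $\pi^*\omega+\varepsilon\,d\alpha$ therefore tames $\tilde J$ for small $\varepsilon>0$. The area of $f$ for this form is the $\omega$-area of~$u$. Thus Gromov compactness applies to the maps $f$ over $\ov\M(J)$ whose sections are uniformly bounded.

We give $\V_u$ the Hermitian product
$$(\xi,\xi')=\int_\Si\langle\xi,\xi'\rangle\,u^*\omega.$$
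It is positive definite: $u^*\omega$ is positive almost everywhere on the nonconstant components, and a section that vanishes on these vanishes everywhere. The products $(\xi_i,\xi_j)$ are integrals over $f$ of fixed two-forms on~$Y$, so they depend continuously on~$f$. Let $\Fr(J)$ be the space of stable maps $f$ over $\ov\M(J)$ for which $\xi_1,\ldots,\xi_r$ are orthonormal.

\begin{lmm}\label{frames_lmm}
The space $\Fr(J)$ is compact.
\end{lmm}

It is enough to show that $\sup|\xi|^2\le C(\xi,\xi)$ for all $[u]\in\ov\M(J)$ and $\xi\in\V_u$. If this fails, there are pairs $(u_m,\xi_m)$ with $\sup|\xi_m|=1$ and $(\xi_m,\xi_m)\to0$. A Gromov limit $(u,\xi)$ then has $\sup|\xi|=1$ and $(\xi,\xi)=0$, which is impossible.

Let $P(J)\subset\Fr(J)$ be the closure of the set of frames over $\M^0(J)$. We define
$$\wh\M(J)=P(J)/U(r),\qquad\wh\V=P(J)\times_{U(r)}\C^r.$$
A point of the compact metrizable space $\wh\M(J)$ is an isomorphism class of pairs $(u,\Lambda)$, where $\Lambda\subset\V_u$ is the span of the frame. The fiber of $\wh\V$ at this point is~$\Lambda$. The map $p(u,\Lambda)=u$ is continuous and onto $\ov\M^0(J)$. By Lemma~\ref{sections_lmm} it is bijective over $\M^0(J)$, and so it is a homeomorphism there.

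Stable maps have finite automorphism groups, so $U(r)$ acts on $P(J)$ with finite stabilizers. Hence
$$H^*\big(\wh\M(J);\Q\big)=H^*_{U(r)}\big(P(J);\Q\big).$$
As usual for orbibundles, $e(\wh\V)$ is the image in this ring of $c_r\in H^{2r}(BU(r);\Q)$.

\subsection{The Boundary of the Blowup}\label{bd_subs}

The next proposition is proved in Section~\ref{res_sec}.

\begin{prp}\label{res_prp}
Let $J_m\to J$ be a smoothly convergent sequence of almost complex structures on a manifold~$Y$. Suppose that $J_m$-holomorphic maps $f_m\colon E_m\to Y$ from smooth tori Gromov converge to a ghost map~$f$. Then $df(w)=0$ for some nonzero $w\in F_f$.
\end{prp}

\begin{crl}\label{bd_crl}
Let $(u,\Lambda)\in\wh\M(J)$. If $u$ is not a ghost map, then $\Lambda=\V_u$. Otherwise there is a unique $[w]\in\bP F_u$ with $\Lambda=\ker\na_w$, and it satisfies $du(w)=0$. The spaces
$$\wh\M(J)-\M^0(J)\qquad\text{and}\qquad\ov\M^0(J)-\M^0(J)$$
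have dimension at most $2N-2$. For $\uJ$, the bound is $2N-1$.
\end{crl}

The first claim follows from Lemma~\ref{sections_lmm}. If $u$ is a ghost map, choose $f\in P(J)$ over $(u,\Lambda)$. It is a ghost map with $F_f=F_u$, and it is a limit of maps from smooth tori. Proposition~\ref{res_prp} and \eqref{df_e} give $w\neq0$ with
$$du(w)=0,\qquad\na_w\xi_1=\cdots=\na_w\xi_r=0.$$
By Lemma~\ref{sections_lmm}, $\ker\na_w$ has dimension $r$ and determines~$[w]$. So it equals~$\Lambda$.

For each type $\T$ we obtain an injection $p^{-1}(\U_\T(J))\to\cS_\T(J)$. It is continuous, because convergence within one type is smooth on every component, the equation $df(w)=0$ passes to limits, and its solution $[w]$ is unique. The locally closed set $p^{-1}(\U_\T(J))$ is a countable union of compact sets, and each of them embeds in $\cS_\T(J)$. Likewise, $\ov\M^0(J)\cap\U_\T(J)$ is a countable union of compact sets lying in the image of the smooth map $\cS_\T(J)\to\U_\T(J)$. The dimension bounds now follow from Lemma~\ref{dim_lmm} and the facts in Subsection~\ref{notation_subs}.

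\subsection{The Classes and Their Invariance}

By Corollary~\ref{bd_crl} and \eqref{thin_e}, the fundamental class of $\M^0(J)$ extends uniquely to $\ov\M^0(J)$ and to $\wh\M(J)$. By uniqueness, $p_*[\wh\M(J)]=[\ov\M^0(J)]$. This proves (1) and~(2).

For (3), let $(u,\Lambda)$ be a limit of points $(u_m,\V_{u_m})$ with $u_m\in\M^0(J)$. Expanding in convergent orthonormal frames shows that every limit of elements of $\V_{u_m}$ lies in~$\Lambda$. Thus $p^*\varphi$ is a continuous multisection of~$\wh\V$. Its zero set is $p^{-1}(Z)$, where $Z=\varphi^{-1}(0)$. Pull back the Thom class of $\wh\V$ by $p^*\varphi$, averaging over the branches, and cap with $[\wh\M(J)]$. The result is a class on $p^{-1}(Z)$ that maps to $e(\wh\V)\cap[\wh\M(J)]$. Its pushforward to $Z$ restricts on $Z\cap\M^0(J)$ to the weighted fundamental class of the transverse zero set. By \eqref{thin_e}, it is the unique class on $Z$ that does so. This proves~(3).

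For (4), we may assume that $\W$ has real rank $2(N-r)$. The class
$$\kappa=p^*e(\W)\cdot e(\wh\V)\in H^{2N}\big(\wh\M(\uJ);\Q\big)$$
restricts to the corresponding classes on the closed subspaces $\wh\M(J_0)$ and $\wh\M(J_1)$. The complement of $\M^0(\uJ)$ in $\wh\M(\uJ)$ has dimension at most $2N-1$, so $\kappa$ vanishes on it. Hence $\kappa$ is the image of a compactly supported class $\kappa_0\in H^{2N}_c(\M^0(\uJ);\Q)$. For $\tau=0,1$,
$$\big\langle e(\W)\cdot e(\V),[\ov\M^0(J_\tau)]\big\rangle=\big\langle\kappa,[\wh\M(J_\tau)]\big\rangle=\int_{\M^0(J_\tau)}\kappa_0.$$
The two integrals agree by Stokes' theorem on the cobordism $\M^0(\uJ)$. This completes the proof of Theorem~\ref{main_thm}.

\subsection{Proof of Proposition~\ref{example_prp}}

Nothing else in the paper depends on this subsection. Let $J=J_0$ and $(n,d,a,k)=(7,3,1,0)$, so that $r=3$. Fix a smooth torus with three distinct points. Three lines through a point of $\bP^7$ define a ghost map~$b$, by attaching the lines to the torus at these points.

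We use the known local equations for the main component \cite[Section~2.3]{Z1},~\cite{HL1}. In local trivializations, $w\mapsto db(w)$ is a $7\times3$ matrix~$M_b$, and $b\mapsto M_b$ is a submersion on the stratum of~$b$. Near~$b$, the main component is the closure of the set of pairs $(b',v)$ such that $b'$ lies in this stratum, $v\in(\C^*)^3$ is a triple of smoothing parameters, and $M_{b'}v=0$.

Suppose the three lines span a plane $\bP\Pi$, where $\Pi\subset\C^8$. Then $M_b$ has rank two. Near $b$ the closure is the total space of the line bundle $\ker M$ over the smooth locus where $M$ has rank two. So such maps $b$ lie in an open subset $U$ of $\ov\M^0(J_0)$ which is an orbifold, and in which every ghost map has a unique relation~$[w]$. By Corollary~\ref{bd_crl}, $p$ is a homeomorphism over~$U$. The linear forms on $\Pi$ give a three-dimensional space of sections of $b^*\L$, and $\na_w$ annihilates them when $db(w)=0$. Thus the fiber of $\wh\V$ at $b$ is~$\Pi^*$.

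Write $\C^8=\C^2\oplus\C^2\oplus(\C^2\otimes\C^2)$. Given $(L_1,L_2,L_3)\in(\bP^1)^3$, regard $L_1$ and $L_2$ as lines in the first two summands. Choose a nonzero $q\in L_2$ and a unit vector $y=(y_1,y_2)\in L_3$, and put $y_3=0$. For $\tau\in[0,1]$, the subspaces
$$L_1\oplus\C\big(q+\tau\,\bar y_i\;q\otimes y\big),\qquad i=1,2,3,$$
do not depend on $q$ and~$y$. They are three projective lines through the point~$L_1$, so they define a homotopy $b_\tau\colon(\bP^1)^3\to\ov\M(J_0)$. For $\tau>0$ the lines are not all equal, and they span
$$\Pi=L_1\oplus L_2\oplus(L_2\otimes L_3).$$
So $b_\tau$ maps into $U$ for $\tau>0$, and the whole homotopy lies in $\ov\M^0(J_0)$.

The map $b_0$ does not depend on~$L_3$. Hence the six-cycle $b_1$ is null-homologous in $\ov\M^0(J_0)$. On the other hand, with $h_i=c_1(L_i^*)$,
$$\big\langle e(\wh\V),b_1\big\rangle=\int_{(\bP^1)^3}h_1h_2(h_2+h_3)=1.$$
If $e\cap[\ov\M^0(J_0)]=\PD(e(\V))$, then Poincar\'e duality in $U$ gives $e|_U=e(\wh\V)|_U$. So $e$ takes the value $1$ on a null-homologous cycle, which is absurd. Finally, a multisection $\varphi$ as in Theorem~\ref{main_thm}(3) is a multisection of $\wh\V$ over~$U$. Its signed count of zeros on a generic perturbation of $b_1$ inside $U$ is therefore~$1$.

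\section{A Residue Relation}\label{res_sec}

\subsection{An Inequality on Flat Tori}

For a map $g$ from a flat torus to $\C^\mu$, the integral of $\bpar g$ vanishes. The next lemma bounds the error in this identity for a variable almost complex structure. Its constant depends neither on the size of the torus nor on its shape.

\begin{lmm}\label{torus_lmm}
For each $\mu$ there is a constant $C_0$ for which the following holds. Let $\B\subset\C^\mu$ be a ball, and let $J\colon\B\to\textnormal{End}_\R(\C^\mu)$ be $K$-Lipschitz with $|J-\I|\le1/C_0$. Let $T=\C/\Gamma$ be a torus with flat coordinate $s+\I t$, such that a shortest nonzero vector of $\Gamma$ lies on the $t$-axis. If $g\colon T\to\B$ is smooth and $h=\partial_sg+J(g)\partial_tg$, then
$$\Big|\int_Th\,ds\,dt\Big|\le C_0K\,\|h\|_{L^{4/3}(T)}^2.$$
\end{lmm}

The Calder\'on-Zygmund inequality \cite[Appendix~B]{MS} states that
$$\|dG\|_{4/3}\le C\|\partial_sG+\I\partial_tG\|_{4/3}$$
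for compactly supported smooth maps $G\colon\C\to\C^\mu$. Apply it to $G=\chi(\cdot/\rho)g$, where $g$ is viewed as a periodic map and $\chi$ is a fixed bump function. Divide by $\rho^{3/2}$ and let $\rho\to\infty$. This gives the same inequality for $g$ on~$T$, with the same constant. If $C_0\ge2C$, the term $(J(g)-\I)\partial_tg$ can be absorbed, and so
\begin{equation}\label{CZ_e}
\|dg\|_{L^{4/3}(T)}\le2C\|h\|_{L^{4/3}(T)}.
\end{equation}

Let $\lambda$ be the length of the circles $s=\textnormal{const}$, and let $\bar g(s)\in\B$ be the mean of $g$ over such a circle. The integrals of $\partial_sg$ and of $J(\bar g(s))\partial_tg$ over $T$ both vanish. Therefore
\begin{equation}\label{mean_e}
\Big|\int_Th\Big|=\Big|\int_T\big(J(g)-J(\bar g)\big)\partial_tg\Big|\le K\int_T|g-\bar g|\,|dg|.
\end{equation}

Since $\lambda$ is the shortest length in~$\Gamma$, the width of $T$ in the $s$-direction is at least $\sqrt3\lambda/2$. So the circles cut $T$ into cylinders $Z$ with lengths between $\lambda/2$ and~$\lambda$. Let $g_Z$ be the mean of $g$ over~$Z$. Jensen's inequality and the Sobolev-Poincar\'e inequality give
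$$\|g-\bar g\|_{L^4(Z)}\le2\|g-g_Z\|_{L^4(Z)}\le C'\|dg\|_{L^{4/3}(Z)}.$$
The constant $C'$ is uniform, because the last inequality is scale invariant and the cylinders have bounded shape. By H\"older's inequality, and because $2\ge4/3$,
$$\int_T|g-\bar g|\,|dg|\le C'\sum_Z\|dg\|_{L^{4/3}(Z)}^2\le C'\|dg\|_{L^{4/3}(T)}^2.$$
Together with \eqref{CZ_e} and \eqref{mean_e}, this proves the lemma.

\subsection{Proof of Proposition~\ref{res_prp}}

Let $\Si$ be the domain of~$f$. Choose coordinates that identify a neighborhood of the point $f(\Si_0)$ with a ball $\B\subset\C^\mu$ centered at~$0$, so that $J(0)=\I$. If $\B$ is small, Lemma~\ref{torus_lmm} applies to $J_m$ for all large~$m$, with one constant~$K$. On each sphere outside $\Si_P$, choose a coordinate $z$ in which the node leading toward $\Si_P$ is~$\infty$. Since $f$ is smooth and $J$-holomorphic on~$\Si_i$,
\begin{equation}\label{exp_e}
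f|_{\Si_i}(z)=a_i/z+O(|z|^{-2}),\qquad\big|df|_{\Si_i}\big|=O(|z|^{-2})\qquad\text{as }z\to\infty.
\end{equation}
Here $a_i=df(e_i)$, and $e_i\in T_{x_i}\Si_i$ is the coordinate vector of~$1/z$.

Gromov convergence means that the $E_m$ are fibers of a versal deformation of $\Si$ tending to~$\Si$, and that $f_m\to f$ uniformly, and smoothly away from the nodes. Any versal deformation can be used. We take the one that first deforms $\Si_P$ and then plumbs in the spheres one at a time, moving away from~$\Si_P$. For the plumbing we use the coordinates~$z$, and on the deformed principal component the flat coordinate given by a generator of its dualizing sheaf. Plumbing a sphere into a torus at a point $q$ with parameter $c$ then identifies $z$ with $q+cz$ and leaves the torus unchanged.

Thus $E_m=\C/\Gamma_m$, and there are affine maps
$$\iota_{m,i}(z)=q_{m,i}+c_{m,i}z,\qquad c_{m,i}\ne0,\qquad i=1,\ldots,\ell,$$
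with the following properties, for every large $R$ and all $m$ large in terms of~$R$:
\begin{enumerate}
\item[(i)] they embed the disk $|z|\le2R$ in $E_m$, with disjoint images;
\item[(ii)] $f_m\circ\iota_{m,i}\to f|_{\Si_i}$ in $C^1$ on the annulus $A_R=\{R\le|z|\le2R\}$;
\item[(iii)] $f_m$ maps the complement of the images of the disks $|z|<R$ into~$\B$.
\end{enumerate}
Multiply the flat coordinate of $E_m$ by a constant so that $\max_i|c_{m,i}|=1$ and a shortest vector of $\Gamma_m$ lies on the $t$-axis. After passing to a subsequence, $c_{m,i}\to c_i$, and not all $c_i$ are zero. We will show that $\sum_ic_ia_i=0$, so that $w=(c_ie_i)_i$ is the required relation.

Fix a smooth function $\beta\colon\C\to[0,1]$ that equals $0$ for $|z|\le1$ and $1$ for $|z|\ge2$. Define $g_m\colon E_m\to\B$ by
$$g_m\big(\iota_{m,i}(z)\big)=\beta(z/R)\,f_m\big(\iota_{m,i}(z)\big)\quad\text{for }|z|\le2R,$$
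and by $g_m=f_m$ elsewhere. On the disks $|z|\le R$ this means that $g_m=0$. Put
$$\theta_m=dg_m+J_m(g_m)\,dg_m\circ j,\qquad h_m=\theta_m(\partial_s).$$
These are supported in the $\ell$ annuli $\iota_{m,i}(A_R)$. Let $G_i=\beta(z/R)f|_{\Si_i}$. By (ii) and \eqref{exp_e}, the forms $\iota_{m,i}^*\theta_m$ converge uniformly on $A_R$ to
$$dG_i+J(G_i)\,dG_i\circ j=2\,\partial_{\bar z}G_i\,d\bar z+O(R^{-3})=O(R^{-2}).$$
Here and below, the implied constants do not depend on~$R$.

The map $\iota_{m,i}$ sends the vector $1/c_{m,i}$ to $\partial_s$ and multiplies areas by $|c_{m,i}|^2$. So the $L^{4/3}$ norm of $h_m$ on the $i$th annulus is $O(|c_{m,i}|^{1/2}R^{-1/2})$ for large~$m$, and
\begin{equation}\label{norm_e}
\limsup_{m\to\infty}\|h_m\|_{L^{4/3}(E_m)}^2=O(R^{-1}).
\end{equation}
The same change of variables, followed by Stokes' theorem and \eqref{exp_e}, gives
\begin{align*}
\lim_{m\to\infty}\int_{E_m}h_m
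&=\lim_{m\to\infty}\sum_i\int_{A_R}(\iota_{m,i}^*\theta_m)(\bar c_{m,i})
=\sum_i2c_i\int_{A_R}\partial_{\bar z}G_i+O(R^{-1})\\
&=\sum_i\frac{c_i}{\I}\oint_{|z|=2R}f|_{\Si_i}\,dz+O(R^{-1})
=2\pi\sum_ic_ia_i+O(R^{-1}).
\end{align*}
By Lemma~\ref{torus_lmm} and \eqref{norm_e}, the left-hand side is $O(R^{-1})$. Letting $R\to\infty$, we obtain $\sum_ic_ia_i=0$. This proves Proposition~\ref{res_prp}.

\end{document}
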